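\documentclass[11pt]{article}
\usepackage{a4wide,amsthm,amssymb,amsmath,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\teta}{\tilde{\eta}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\ang}[1]{\langle#1\rangle}

\title{Adiabatic States in Non-Smooth Globally Hyperbolic Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct pure adiabatic states of the Klein-Gordon field on every four-dimensional globally hyperbolic spacetime with a $C^{1,1}$ metric. No symmetry or compactness is assumed. For $C^\tau$ metrics, $\tau>2$, the states have order $\tau-\frac52$, and this order is optimal. They belong to a canonical local quasi-equivalence class, which for smooth metrics is the Hadamard class. In the H\"older scale $C^{1,1}$ is the exact threshold for such a class, since below it infinitely many particles can be created in a compact region. The proof rests on a Hilbert-Schmidt estimate for products of two waves on a $C^{1,1}$ background.
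\end{abstract}

\section{Introduction}

When the matter density jumps, as it does at the surface of a collapsing dust cloud, the spacetime metric is at best of class $C^{1,1}$. Such spacetimes are usually not stationary and have no ground state. To describe a quantum field on them one has to know whether physical states exist, and whether different choices lead to the same local physics.

We answer both questions for the Klein-Gordon equation
\begin{equation}
P\phi:=(\square_g+m^2)\phi=0,\qquad m>0,
\end{equation}
on a four-dimensional globally hyperbolic spacetime $(M,g)$.

For smooth metrics the answers are classical. Hadamard states exist by the deformation argument of Fulling, Narcowich and Wald \cite{fnw}. Radzikowski characterised them by the condition $WF'(\omega^{(2)})=C^+$ \cite{rad}, and Verch proved their local quasi-equivalence \cite{verch}. Junker and Schrohe defined adiabatic states by replacing $WF$ with the Sobolev wavefront set $WF^s$ \cite{js}.

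In finite regularity, Derezi\'nski and Siemssen constructed propagators \cite{ds}, and H\"ormann, Sanchez Sanchez, Spreitzer and Vickers constructed the algebra of observables for $C^{1,1}$ metrics \cite{green}. For $C^\tau$ metrics, $\tau>2$, Sanchez Sanchez and Schrohe proved $WF'^s(\omega^{(2)})\subset C^+$, $s<\tau-\frac32$, for the ground state of an ultrastatic, spatially compact spacetime \cite{ground}. On general spacetimes they proved the corresponding inclusion for the causal propagator when $s<\tau-2$ \cite{causal}. The selection of physical states is left open in \cite{green}, and their construction is named as a central goal in \cite{causal}.

Let $g$ be locally of class $C^{1,1}\cap H^\tau$, $\tau\ge2$. For $\tau=2$ this is just $C^{1,1}$. We prove the following.
\begin{enumerate}
\item There is a pure quasifree state with $WF'^s(\omega^{(2)})=C^+$ for $-\frac12\le s\le\tau-1$ (Theorem \ref{main}). We determine the wavefront set of the causal propagator in the same range (Theorem \ref{causal}), gaining one derivative over \cite{causal}.
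\item This state satisfies a local condition that is preserved by the dynamics, and all quasifree states satisfying it are locally quasi-equivalent (Theorem \ref{qe}). Between two smooth ultrastatic eras of a closed universe, a $C^{1,1}$ metric creates a finite expected number of particles. Their energy is finite if $\tau\ge\frac52$ (Corollary \ref{particles}).
\item The exponents $\tau-1$ and $\frac52$ are optimal, and $C^{1,1}$ cannot be replaced by the Zygmund class $C^2_*$ (Theorem \ref{sharp}).
\end{enumerate}
Perturbation theory suggests the threshold of two derivatives, because it gives a production rate quadratic in the curvature \cite{zs}. We do not treat the renormalisation of the stress-energy tensor.

The propagation theorems for rough coefficients \cite{bony,tools,smith14,roz} gain at most $\tau-1$ derivatives over the a priori regularity of a solution. This is half a derivative short of what we need. We recover that half derivative from a Hilbert-Schmidt estimate (Theorem \ref{HS}), which is the main new ingredient. Its proof uses the wave packet method of Smith and Tataru \cite{smith98,smith06,tataru}. Bilinear estimates for rough flows are studied in \cite{st}, and Schatten class estimates for constant coefficients in \cite{fs}. Here we need a Hilbert-Schmidt bound for rough flows that includes nearly parallel waves, with no logarithmic loss.

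\medskip
{\bf Outline of the paper:} Section 2 introduces observables and states. Section 3 proves the Hilbert-Schmidt estimate. In Section 4 we derive a propagation theorem from it and prove the results above. The appendix contains a standard commutator argument.

\section{Quantum Field Theory in $C^{1,1}$ Spacetimes}

Except in Section \ref{opt}, $M$ is a smooth four-manifold and $g$ is a globally hyperbolic metric of signature $(+,-,-,-)$ with
\begin{equation}\label{reg}
g\in C^{1,1}_{loc}\cap H^\tau_{loc},\qquad \tau\ge2 .
\end{equation}
There is a smooth function $t$ with timelike gradient whose level sets are Cauchy hypersurfaces \cite{bs,ming}. The flow of a smooth timelike vector field $Z$ with $Zt=1$ identifies $M$ with $\R\times\Sigma$, so that $\partial_t$ is timelike. We write $\tx=(t,x)$, $\ty=(t',y)$ for points and $\txi=(\xi_0,\xi)$, $\teta=(\eta_0,\eta)$ for covectors.

\subsection{Observables}

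Fix a smooth positive density $d\mathfrak m$, to be used in all pairings, and put $L=(d{\rm vol}_g/d\mathfrak m)P$. Up to a smooth positive factor, $L$ has the local form
\begin{equation}\label{L}
L=\sum_{i,j=0}^3\partial_iA^{ij}\partial_j+V,\qquad A^{ij}=\sqrt{|g|}\,g^{ij},\quad V=m^2\sqrt{|g|}.
\end{equation}
The energy estimate gives continuous Green operators $G^\pm:L^2_{comp}(M)\to H^1_{loc}(M)$, cf. \cite{green}. They are transposes of each other and satisfy $LG^\pm f=f$ and $\supp G^\pm f\subset J^\pm(\supp f)$. Moreover $G^\pm Lv=v$ if $v\in H^1_{comp}$ and $Lv\in L^2$. By duality and interpolation, $G^\pm:H^{-r}_{comp}\to H^{1-r}_{loc}$ is continuous for $0\le r\le1$. The kernel $K_G$ of the causal propagator $G=G^+-G^-$ does not depend on $d\mathfrak m$.

The observables form the Weyl algebra $\mathcal A$ of the space $L^2_{comp}(M;\R)/\ker G$ with symplectic form $\Xi(f,f')=\int f\,Gf'\,d\mathfrak m$. The subalgebra $\mathcal A(O)$ is generated by the $W(f)$ with $\supp f\subset O$.

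Given a slab $a<t<b$, choose a smooth real $\chi(t)$ that increases from $0$ to $1$, with $\supp\chi'\subset(a,b)$. Define the \emph{time-slice map}
\begin{equation}\label{T}
Tf=[L,\chi]Gf=f-L\big((1-\chi)G^+f+\chi G^-f\big).
\end{equation}
Then $Tf$ is supported in the slab, $GTf=Gf$, and $T$ is continuous on $H^{-r}_{comp}$ for $0\le r\le1$.

\subsection{States}

We describe a quasifree state by its one-particle structure \cite{kw}. This is a continuous linear map $\Phi$ from $L^2_{comp}(M)$ to a separable Hilbert space $H$ that vanishes on $\ker G$ and for which $\omega^{(2)}(f,f')=\ang{\Phi f,\Phi\bar f'}$ satisfies
\begin{equation}\label{ccr}
\omega^{(2)}(f,f')-\omega^{(2)}(f',f)=i\,\Xi(f,f').
\end{equation}
Scalar products are linear in the first entry. The state is $\omega(W(f))=\exp(-\frac12\|\Phi f\|^2)$. It is pure if the real test functions have dense image in $H$.

Following Strohmaier, Verch and Wollenberg \cite{svw}, we view $\Phi$ as an $H$-valued distribution with $L\Phi=0$. For an $H$-valued distribution $u$, a point $(\tx,\txi)$ lies outside $WF^s(u)$ if $\ang{\cdot}^s\|\widehat{\chi u}(\cdot)\|_H$ is square integrable on a conic neighbourhood of $\txi$ for some test function $\chi$ with $\chi(\tx)\ne0$.

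Let $N_+$ and $N_-$ be the sets of future and past directed non-zero null covectors. Let $C$ be the set of $(\tx,\txi,\ty,\teta)$ such that $(\tx,\txi)$ and $(\ty,\teta)$ lie on one null bicharacteristic, and let $C^\pm=C\cap(N_\pm\times N_\pm)$. A prime on $WF^s$ reverses the sign of $\teta$.

\begin{Definition}
{\rm(a)} A quasifree state is \emph{adiabatic of order $N$} if $WF'^s(\omega^{(2)})\subset C^+$ for all $s<N+\frac32$, see {\rm\cite{js}}.

{\rm(b)} We call it \emph{admissible} if $WF^{1/2}(\Phi)\subset N_+$.
\end{Definition}

For smooth $g$ the Hadamard condition is equivalent to $WF(\Phi)\subset N_+$ \cite{svw}. Hence Hadamard states are admissible.

\section{Wave Operators with Non-smooth Coefficients}\label{local}

In this section $L$ is an operator of the form \eqref{L} on $\R^4$, with $A$ real and symmetric and $V$ real. We assume that $V$ and $A-{\rm diag}(1,-1,-1,-1)$ are compactly supported elements of $C^{1,1}\cap H^\tau$, and that the latter is smaller in $L^\infty$ than a suitable absolute constant. This can be arranged near any point of $M$ by a choice of coordinates and a cutoff. Unmarked norms are $L^2$ norms.

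\subsection{Dyadic Spaces}

Let $\psi_0$ be smooth and radial, equal to $1$ for $|\txi|\le1$ and to $0$ for $|\txi|\ge2$. Put $S_\nu=\psi_0(D/\nu)$ for $\nu>0$, $\Delta_1=S_1$, and $\Delta_\lambda=S_\lambda-S_{\lambda/2}$ for $\lambda=2,4,\dots$. The letters $\lambda,\mu$ denote dyadic integers. Let $X_\lambda$ be the Hilbert space of all $v\in L^2(\R^4)$ with Fourier support in $\{\lambda/8\le\ang{\txi}\le8\lambda\}$, with norm
$$\|v\|_\lambda^2=\|v\|^2+\lambda^{-2}\|Lv\|^2 .$$

\begin{Lemma}\label{dyadic}
Let $0\le r\le1$ and $\psi\in C_0^\infty(\R^4)$.

{\rm(a)} The commutator $[L,\psi(D/\lambda)]:H^r\to L^2$ has norm $O(\lambda^{1-r})$. Hence $\psi(D/\lambda)$ is uniformly bounded on $X_\lambda$, and $\|\Delta_\lambda u\|_\lambda\lesssim\lambda^{-r}(\|u\|_{H^r}+\|Lu\|_{H^{r-1}})$.

{\rm(b)} For $v\in X_\lambda$ we have $\sup_t\|v(t)\|\lesssim\|v\|_\lambda$ and $\|v\|_{L^\infty}\lesssim\lambda^{3/2}\|v\|_\lambda$.
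\end{Lemma}

\begin{proof}
The operator $Q=[A^{ij},\psi(D/\lambda)]$ has kernel $(A^{ij}(\tx)-A^{ij}(\ty))\lambda^4\check\psi(\lambda(\tx-\ty))$. By Schur's test, $\partial_iQ=O(1)$ and $\partial_iQ\partial_j=O(\lambda)$ on $L^2$. This gives (a) for $r=1$ and $r=0$, and we interpolate.

The energy identity gives
$$\sup_t\|\nabla_{t,x}v(t)\|^2\lesssim\|v\|_{H^1}(\|v\|_{H^1}+\|Lv\|)\lesssim\lambda^2\|v\|^2_\lambda .$$
For $\lambda>8$ we can write $v=\sum k_i*\partial_iv$ with $\|k_i\|_{L^1}\lesssim\lambda^{-1}$, and the first bound in (b) follows. Bernstein's inequality gives the case $\lambda\le8$ and the second bound.
\end{proof}

The Hilbert-Schmidt norm $\|\cdot\|_{HS}$ of a bilinear form on a pair of Hilbert spaces $X,X'$ is the $\ell^2$ norm of its matrix in orthonormal bases. Equivalently, it is its norm as a functional on $X\otimes X'$. We will estimate the form $\mathcal B_f(u,v)=\int fuv\,d\tx$. If $\|u\|\le c_1\|u\|_X$ and $\|v\|_{L^\infty}\le c_2\|v\|_{X'}$, then $\sum_n|v_n(\tx)|^2\le c_2^2$ for an orthonormal basis of $X'$, and therefore
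\begin{equation}\label{trivial}
\|\mathcal B_f\|_{HS}\le c_1c_2\|f\| .
\end{equation}
On $X_\lambda\times X_\lambda$ this gives the factor $\lambda^{3/2}$. Our aim is to reduce it to $\lambda$.

\subsection{Symbol Smoothing and Wave Packets}

Let $\mu\le\lambda$, $R=\lambda^{1/2}$ and $\rho=\mu/R$, so that $\rho\le R$. We assume for now that $\rho$ exceeds a large constant $\rho_0$. Apply the unitary dilation $v\mapsto R^{-2}v(\cdot/R)$, keeping the notation $\|v\|_\mu$ for the norm before dilation. Put
$$a(\tx,\txi)=\sum(S_RA^{ij})(\tx/R)\,\xi_i\xi_j=a^{00}(\xi_0+p_+)(\xi_0+p_-),\qquad p_\pm=b(\tx)\cdot\xi\pm|\xi|_{h(\tx)} .$$
Here $b$ is small and $h$ is close to the Euclidean metric. The first derivatives of $a^{00},b,h$ are $O(R^{-1})$, and all their higher derivatives are $O(R^{-2})$. Since $A-S_RA=O(\lambda^{-1})$, a dilated $v\in X_\mu$ has frequencies of size $\rho$ and satisfies
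\begin{equation}\label{scaled}
\|a(\tx,D)v\|\lesssim\rho R^{-1}\|v\|_\mu,\qquad \sup_t\|v(t)\|^2\lesssim R^{-1}\|v\|_\mu^2 .
\end{equation}

An \emph{integral curve} of $p$ is a solution $\gamma(t)=(z(t),\zeta(t))$ of $\dot z=\partial_\xi p$, $\dot\zeta=-\partial_xp$. By Liouville's theorem, the measure $d\gamma=dz(t)\,d\zeta(t)$ does not depend on $t$.

Fix real Schwartz functions $\varphi,\tilde\varphi$ on $\R^3$ with $\int\varphi\tilde\varphi=(2\pi)^{-3}$, such that $\varphi$ and the Fourier transform of $\tilde\varphi$ are supported in the unit ball. Write $\varphi_{z,\zeta}(x)=e^{i\zeta\cdot(x-z)}\varphi(x-z)$, and likewise for $\tilde\varphi$. Part (b) of the next lemma is a version of the wave packet representations in \cite{smith06,tataru}.

\begin{Lemma}\label{packets}
Let the dilated $v\in X_\mu$ have Fourier support in a ball $B$ of radius $\ep'\rho$, with $\ep'$ small and fixed. Let $2B$ be the concentric double of $B$.

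{\rm(a)} If $\chi(\tx)$ and all its derivatives are $O(1)$ and $|a|\gtrsim\rho^2$ on $\supp\chi\times2B$, then $\|\chi v\|\lesssim\mu^{-1}\|v\|_\mu$.

{\rm(b)} If $\frac12<\mp\xi_0/|\xi|<2$ on $2B$, then $v(t)=\int c(t,\gamma)\varphi_{\gamma(t)}d\gamma$, where $\gamma$ runs over the integral curves of $p_\pm$, and
$$\int|c(t,\gamma)|^2d\gamma\lesssim\|v(t)\|^2,\qquad\iint|\partial_tc|^2d\gamma\,dt\lesssim\rho^{-2}\|v\|_\mu^2 .$$
Moreover $c(t,\gamma)=0$ unless $\zeta(t)$ is within distance $1$ of the spatial projection of $B$.
\end{Lemma}

\begin{proof}
Let $\psi$ be a bump function supported in $2B$ and equal to $1$ on $B$. If $e$ is bounded in $S^k_{1,0}$, the symbol of $e(\tx,D)a(\tx,D)$ is $ea$ modulo $R^{-1}S^{k+1}_{1,0}$. With $e=\chi\psi/a$, Eq.~\eqref{scaled} gives (a).

In case (b) write $p=p_\pm$ and take $e=\psi/(a^{00}(\xi_0+p_\mp))$. This gives
$$\|(D_t+p(t,x,D_x))v\|\lesssim R^{-1}\|v\|_\mu .$$
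We may cut $p$ off outside a large annulus $|\xi|\approx\rho$. Then $p(t,x,D_x)$ differs from its adjoint $p^*$ by $O(R^{-1})$ on $L^2$.

Put $c(t,\gamma)=\ang{v(t),\tilde\varphi_{\gamma(t)}}$. The representation, the first bound and the support property follow from Fourier inversion and Plancherel's theorem. Next,
$$\partial_tc=i\ang{(D_t+p^*)v,\tilde\varphi_{\gamma(t)}}+\ang{v,(\partial_t+ip(t,x,D_x))\tilde\varphi_{\gamma(t)}}.$$
The first term has the required size. For the second put $y=x-z$. Euler's identity gives
$$(\partial_t+ip(t,x,D_x))\tilde\varphi_{\gamma(t)}=ie^{i\zeta\cdot y}\big[p(t,z+y,\zeta+D_y)-p-\partial_xp\cdot y-\partial_\xi p\cdot D_y\big]\tilde\varphi(y),$$
where the last three coefficients are evaluated at $(t,z,\zeta)$. All derivatives of $p$ of order at least two are $O(\rho^{-1})$. So the right hand side is $\rho^{-1}e^{i\zeta\cdot y}$ times a function in a bounded subset of $\mathcal S(\R^3)$. The Gram kernel of such a family decays rapidly in the distance between the points $(z,\zeta)$, and Schur's test completes the proof.
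\end{proof}

\subsection{The Hilbert-Schmidt Estimate}

Two packets meeting at an angle $\theta$ overlap for a time $\theta^{-1}$. Their product is again a packet, and its frequency lies at distance about $\rho\theta^2$ from the light cone. This makes different angles almost orthogonal.

\begin{Lemma}\label{pairs}
Let $p_1,p_2\in\{p_+,p_-\}$ and let $I$ be an interval of length $c_0\rho$. Let $\Omega$ be a measurable set of pairs $\alpha=(\gamma_1,\gamma_2)$ of integral curves of $p_1,p_2$ such that, on the closed double interval $2I$,
$$|\zeta_1|\approx R,\qquad|\zeta_2|\approx\rho,\qquad\text{and}\quad|\zeta_1+\zeta_2|\gtrsim R\ \text{ if }p_1\ne p_2 .$$
If $c_0$ is small and $\rho_0$ is large in terms of the implicit constants, then
$$\int_\Omega\Big|\iint f\,\varphi_{\gamma_1(t)}\varphi_{\gamma_2(t)}\,dx\,dt\Big|^2d\gamma_1d\gamma_2\lesssim\rho^2\|f\|^2,\qquad f\in L^2(I\times\R^3).$$
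\end{Lemma}

\begin{proof}
\emph{Step 1: The time of overlap.} Write $p_j=p_{\sigma_j}$ with $\sigma_j=\pm$. Since $p_-(\xi)=-p_+(-\xi)$, the curve $(z_j,\sigma_j\zeta_j)$ is an integral curve of $p_+$. Put $n_j=\sigma_j\zeta_j/|\zeta_j|$, so that $\dot z_j=\partial_\xi p_+(t,z_j,n_j)$. Both $\dot n_j$ and $\ddot z_j$ are functions of $(t,z_j,n_j)$, the same for $j=1,2$, with Lipschitz constants $O(R^{-1})$ in $n$ and $O(R^{-2})$ in $z$. For $d=z_1-z_2$ and $e=n_1-n_2$ we obtain
$$|\dot d|+R|\ddot d|+R|\dot e|\lesssim|e|+|d|/R .$$

We may discard the pairs with $|d|>2$ on $2I$. For the others let $t_\alpha$ be the first time in $2I$ with $|d|\le2$, and let $\theta$ be the power of two nearest to $|e(t_\alpha)|+\rho^{-1}$. By Gronwall's inequality, $|e|+|\dot d|\lesssim\theta$ and $|\dot e|+|\ddot d|\lesssim\theta/R$ on $2I$. Thus $e$ and $\dot d$ vary there by $O(c_0\theta)$.

The map $n\mapsto\partial_\xi p_+(t,z,n)$ is bi-Lipschitz on the unit sphere. Hence there is a constant $C_1$ such that, on $2I$,
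\begin{equation}\label{angle}
|e|\approx\theta\quad\text{and}\quad|d(t)-d(t_\alpha)|\approx\theta|t-t_\alpha|\qquad\text{if }\theta\ge C_1/\rho .
\end{equation}
It follows that $\{t\in2I;|d|\le2\}$ lies in an interval $J_\alpha\subset2I$ of length $O(\theta^{-1})$. For $\theta<C_1/\rho$ this is trivial. On $J_\alpha$ we have $|d|\lesssim1$.

\emph{Step 2: A reference curve.} Put $\kappa=\zeta_1+\zeta_2$ and fix a small $\theta_0>0$. Call the pair \emph{transversal} if $|e(t_\alpha)|\ge\theta_0$. Then $\theta\approx1$, and we set $p_0=0$.

Otherwise call it \emph{parallel}. With $k=\sigma_1|\zeta_1|+\sigma_2|\zeta_2|$ we have $\kappa=kn_1-\sigma_2|\zeta_2|e$. The hypotheses give $|k|\approx R$ and $\kappa/k=n_1+O(\theta)$. We set $p_0=p_{\sigma_0}$, where $\sigma_0$ is the sign of $k$.

In both cases $(z_1,\kappa)$ solves Hamilton's equations for $p_0$ on $J_\alpha$ up to an error $O(\theta)$. For transversal pairs this only says that its derivative is bounded. For parallel pairs it follows from
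$$\dot z_1=\partial_\xi p_+(t,z_1,\kappa/k)+O(\theta),\qquad\dot\kappa=-k\,\partial_xp_+(t,z_1,\kappa/k)+O(\theta).$$
The Hamilton field of $p_\pm$ has Lipschitz constant $O(R^{-1})$ on $|\xi|\approx R$, so its flow is uniformly bi-Lipschitz over $2I$.

Take the integral curve of $p_0$ through $(z_1,\kappa)(t_\alpha)$ and round its value at the midpoint of $I$ to $\mathbb Z^6$. The integral curve $\gamma_0=(z_0,\zeta_0)$ through the rounded value satisfies
\begin{equation}\label{close}
|z_j-z_0|+|\kappa-\zeta_0|\lesssim1,\qquad|\dot z_j-\dot z_0|+|\dot\kappa-\dot\zeta_0|\lesssim\theta\qquad\text{on }J_\alpha,\quad j=1,2 .
\end{equation}

\emph{Step 3: The phase.} Let $\chi(t)$ be a bump function supported in $2I$ and equal to $1$ on $I$. Put
\begin{align*}
F_\alpha(t,y)&=\chi(t)e^{-i\zeta_0\cdot y}(\varphi_{\gamma_1(t)}\varphi_{\gamma_2(t)})(z_0+y)\\
&=\chi(t)e^{i\Theta}e^{i(\kappa-\zeta_0)\cdot y}\varphi(y+z_0-z_1)\varphi(y+z_0-z_2),
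\end{align*}
where $\Theta=\sum_{j=1,2}\zeta_j\cdot(z_0-z_j)$. This function is supported in $t\in J_\alpha$, $|y|\lesssim1$. Euler's identity, Taylor's formula and \eqref{close} give
\begin{align*}
\dot\Theta&=-\sum_{j=1,2}\big[p_j(t,z_j,\zeta_j)+\partial_xp_j(t,z_j,\zeta_j)\cdot(z_0-z_j)\big]+\kappa\cdot\partial_\xi p_0(t,z_0,\zeta_0)=-E+O(R^{-1}),\\
E&:=p_1(t,z_0,\zeta_1)+p_2(t,z_0,\zeta_2)-p_0(t,z_0,\kappa).
\end{align*}

We claim that $|\dot E|\lesssim\theta^2$. For transversal pairs this is clear. For parallel pairs use the metric $h(t,z_0)$ and put $l_0=\sigma_0|\kappa|_h$, $l_j=\sigma_j|\zeta_j|_h$ and $\nu_j=\zeta_j/l_j$ for $j=1,2$. Then
$$E=l_1+l_2-l_0=\frac{l_1l_2\,|\nu_1-\nu_2|_h^2}{l_0+l_1+l_2}.$$
The denominator has size $R$, because $l_0$ and $l_1+l_2$ both have the sign of $k$. The logarithmic derivatives of $l_1$, $l_2$ and the denominator are $O(R^{-1})$. The vector $\nu_1-\nu_2$ has size $|e|$ and derivative $O(\theta/R)$. Hence $|E|\approx\rho|e|^2$ and $|\dot E|\lesssim\rho\theta^2/R\le\theta^2$.

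Let $n$ be an integer nearest to $E(t_\alpha)/\theta$. We have shown that
\begin{equation}\label{n}
E=n\theta+O(\theta)\ \text{ on }J_\alpha,\qquad\text{and}\qquad1+|n|\approx\rho\theta\ \text{ for parallel pairs}.
\end{equation}
Together with \eqref{close} and $|\chi'|\lesssim\rho^{-1}\lesssim\theta$, this yields
\begin{equation}\label{ZF}
\|Z_{\theta,n}F_\alpha(t)\|_{H^2(\R^3)}\lesssim1_{J_\alpha}(t),\qquad Z_{\theta,n}:=1+in+\theta^{-1}\partial_t .
\end{equation}

\emph{Step 4: Counting.} Sort the pairs into classes according to $(p_0,\gamma_0,\theta,n)$. We claim that, for each class and each $t$, the pairs of the class with $t\in J_\alpha$ have measure $O(\rho^2\theta)$.

Use the values of $(z_1,z_2,\kappa,\zeta_2)$ at time $t$ as coordinates. By \eqref{close} the first three lie in balls of bounded radius. For fixed $\kappa$, the variable $\zeta_2$ lies in a box with sides $O(\rho)$, $O(\rho\theta)$, $O(\rho\theta)$. If $\theta<C_1/\rho$, the volume of this box is $O(\rho^2\theta)$.

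Otherwise regard $E$ as a function of $\zeta_2$, with $\zeta_1=\kappa-\zeta_2$. Its gradient $\partial_\xi p_+(t,z_0,n_2)-\partial_\xi p_+(t,z_0,n_1)$ has size $\theta$ by \eqref{angle}. Its values lie in an interval of length $O(\theta)$ by \eqref{n}. Its regular level sets are ellipsoids, sheets of two-sheeted hyperboloids, or planes. These bound convex sets, so their area in the box is $O(\rho^2\theta)$. The claim follows from the coarea formula.

\emph{Step 5: Summation.} Let $f_{\gamma_0}(t,y)=\chi_0(y)e^{i\zeta_0\cdot y}f(t,z_0+y)$, where $\chi_0\in C_0^\infty(\R^3)$ equals $1$ on the spatial supports of all $F_\alpha$. The inner integral in the lemma is $\iint f_{\gamma_0}F_\alpha$. Denoting the transpose by a superscript $\mathsf t$, we get from \eqref{ZF}
$$\Big|\iint f_{\gamma_0}F_\alpha\Big|^2\lesssim\theta^{-1}\int_{J_\alpha}\|(Z_{\theta,n}^{\mathsf t})^{-1}f_{\gamma_0}(t)\|^2_{H^{-2}}dt .$$
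By Step 4, the integral of this over one class is at most a constant times
$$\rho^2\int\frac{\|\hat f_{\gamma_0}(\xi_0)\|_{H^{-2}}^2}{1+(n-\xi_0/\theta)^2}\,d\xi_0,$$
where the Fourier transform is taken in $t$.

The sum of $(1+(n-\xi_0/\theta)^2)^{-1}$ over all $(\theta,n)$ that occur is bounded uniformly in $\xi_0$. Indeed, for each $\theta$ the sum over $n$ is bounded, which settles the transversal classes. In the parallel case only boundedly many dyadic $\theta$ satisfy $1+|\xi_0|/\theta\approx\rho\theta$. For the others, \eqref{n} gives $|n-\xi_0/\theta|\gtrsim\rho\theta$, so the sum over $n$ is $O((\rho\theta)^{-1})$. This is summable over dyadic $\theta\gtrsim\rho^{-1}$.

It remains to show that $\sum_{\gamma_0}\|f_{\gamma_0}(t)\|_{H^{-2}}^2\lesssim\|f(t)\|^2$. The points $\gamma_0(t)$ are uniformly separated in $\R^6$. For those with $z_0(t)$ in a given unit cube we therefore have $\sum\ang{\xi+\zeta_0}^{-4}\lesssim1$ for all $\xi\in\R^3$. By Plancherel's theorem their contribution is bounded by the integral of $|f(t)|^2$ over a fixed neighbourhood of the cube. Summing over the cubes finishes the proof.
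\end{proof}

\begin{Theorem}\label{HS}
Let $0<\ep<\frac1{100}$ and $\mu\le\lambda$, and let $f\in L^2(\R^4)$ have Fourier support in $\{|\txi|\ge\ep\lambda\}$. Then the form $\mathcal B_f$ on $X_\lambda\times X_\mu$ satisfies
$$\|\mathcal B_f\|_{HS}\le C_\ep(\lambda\mu)^{1/2}\|f\| .$$
\end{Theorem}

\begin{proof}
For $\mu\le\rho_0\lambda^{1/2}$ this follows from \eqref{trivial} and Lemma \ref{dyadic}(b). So let $\rho\ge\rho_0$, and dilate $u$, $v$ and $f$. This divides the form by $R^2=\lambda$, so in the new variables we need the constant $(\rho/R)^{1/2}$.

By Lemma \ref{dyadic}(a) and a finite partition of unity, we may assume that $u$ and $v$ have Fourier support in balls $B_1,B_2$ with centres $\txi^1,\txi^2$ and radii $\ep'R,\ep'\rho$, where $\ep'\ll\ep$. We may also assume $|\txi^1+\txi^2|\ge\frac34\ep R$, since otherwise the form vanishes. Lemma \ref{packets} applies to $v$, and to $u$ with $\lambda,R$ in place of $\mu,\rho$. We distinguish three cases, and state the bounds of the first two in the original variables.

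\emph{Case 1: One of the balls $2B_j$ is not contained in $\{\frac12<|\xi_0|/|\xi|<2\}$.} Then $a$ is elliptic on that ball. Lemma \ref{packets}(a) gives either $\|u\|\lesssim\lambda^{-1}\|u\|_\lambda$, or $\|v\|_{L^\infty}\lesssim\mu^2\|v\|\lesssim\mu\|v\|_\mu$. In both cases \eqref{trivial} and Lemma \ref{dyadic}(b) yield $\|\mathcal B_f\|_{HS}\lesssim\mu\|f\|$.

In the remaining cases Lemma \ref{packets}(b) assigns a symbol $p_j\in\{p_+,p_-\}$ to $B_j$.

\emph{Case 2: $p_1\ne p_2$ and $|\xi^1+\xi^2|\le\ep R/8$.} Then $\mu\approx\lambda$ and $|\xi_0^1+\xi_0^2|\ge\ep R/2$. On the other hand $|p_1(\tx,\xi^1)+p_2(\tx,\xi^2)|\le\ep R/4$, because $p_2(\xi)=-p_1(-\xi)$. So at every $\tx$ one of the numbers $|\xi_0^j+p_j(\tx,\xi^j)|$ is at least $\ep R/8$.

Composing a cutoff with $(\xi^1_0+p_1(\tx,\xi^1))/\ep R$, we get a partition of unity $1=\chi_1+\chi_2$ such that $a$ is elliptic on $\supp\chi_j\times2B_j$. Lemma \ref{packets}(a) applies to $\chi_1u$ and $\chi_2v$. Using \eqref{trivial} for each of the two terms gives $\|\mathcal B_f\|_{HS}\lesssim\lambda^{1/2}\|f\|$.

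\emph{Case 3: $p_1=p_2$ or $|\xi^1+\xi^2|>\ep R/8$.} Divide the time axis into intervals $I$ of length $c_0\rho$. Let $\Omega_j$ be the set of integral curves of $p_j$ whose $\zeta$ comes within distance $1$ of the projection of $B_j$ during $I$. Over $2I$ each $\zeta$ changes by $O(c_0|\zeta|)$. So for small $c_0$, Lemma \ref{pairs} applies to $\Omega_1\times\Omega_2$.

Equip $H^1(I)$ with the squared norm $|I|^{-1}\|c\|^2+|I|\,\|\partial_tc\|^2$. An orthonormal basis $(o_k)$ then satisfies $\sum_k|o_k(t)|^2\lesssim1$. Put $Y_j=H^1(I)\otimes L^2(\Omega_j)$, and let $U_Iu\in Y_1$ and $U'_Iv\in Y_2$ be the coefficients from Lemma \ref{packets}(b). Then $\mathcal B_f(u,v)=\sum_I\mathcal B^I(U_Iu,U_I'v)$ with forms $\mathcal B^I$ on $Y_1\times Y_2$. By Lemma \ref{pairs},
$$\|\mathcal B^I\|_{HS}^2=\sum_{k,l}\int_{\Omega_1\times\Omega_2}\Big|\int_I\int f\,o_ko_l\,\varphi_{\gamma_1(t)}\varphi_{\gamma_2(t)}\,dx\,dt\Big|^2d\gamma_1d\gamma_2\lesssim\rho^2\|1_If\|^2 .$$

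Lemma \ref{packets}(b) and \eqref{scaled} give
$$\sup_I\|U_Iu\|^2\lesssim R^{-1}\|u\|_\lambda^2,\qquad\sum_I\|U_I'v\|^2\lesssim\rho^{-1}\|v\|_\mu^2 .$$
For a tensor $\Psi$ it follows that
$$\sum_I\|(U_I\otimes U'_I)\Psi\|^2\lesssim R^{-1}\sum_I\|(1\otimes U_I')\Psi\|^2\lesssim(R\rho)^{-1}\|\Psi\|^2 .$$
The Cauchy-Schwarz inequality now gives $|\mathcal B_f(\Psi)|\lesssim(\rho/R)^{1/2}\|f\|\,\|\Psi\|$.
\end{proof}

\section{Adiabatic States in Globally Hyperbolic Spacetimes}

\subsection{Microlocal Analysis for Vector-valued Solutions}

For the next lemma we stay in the setting of Section \ref{local}. Let $L_\nu$ be the operator \eqref{L} with coefficients $S_\nu A$ and $S_\nu V$. For $0<\ep<\frac1{100}$ define
$$L^\ep=\sum_\mu L_{\ep\mu}\Delta_\mu,\qquad L^\#=\sum_\mu L_{\mu^{3/4}}\Delta_\mu .$$
The first is a paradifferential operator \cite{bony}, and the second arises from symbol smoothing \cite{tools}. If $u$ takes values in a Hilbert space $\cH$, we write $u_h=h(u)$ for $h$ in the dual space $\cH'$.

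\begin{Lemma}\label{correction}
Let $0\le r\le1$ and $\sigma=r+\tau-2$. Suppose that $\|u_h\|_{H^r}+\|Lu_h\|_{H^{r-1}}\lesssim\|h\|$. Then there is a $w\in H^\sigma(\R^4;\cH)$ such that
$$L^\ep(u+w)-Lu\in H^{\sigma-1}(\R^4;\cH).$$
\end{Lemma}

\begin{proof}
Put $F_\lambda=\Delta_\lambda(L-L^\ep)u$. For $v\in X_\lambda$,
$$\int(F_\lambda)_h\,v=\sum_\mu\int\Big(-\sum_{i,j}(A^{ij}-S_{\ep\mu}A^{ij})\,\partial_j\Delta_\mu u_h\,\partial_i\Delta_\lambda v+(V-S_{\ep\mu}V)\,\Delta_\mu u_h\,\Delta_\lambda v\Big).$$
Let $\nu=\max(\lambda,\mu)$. Only the frequencies $\ep\nu/4\le|\txi|\le4\nu$ of the coefficients contribute to the term with index $\mu$. This part of the coefficients has $L^2$ norm at most $\nu^{-\tau}a_\nu$, where $(a_\nu)\in\ell^2$. By Theorem \ref{HS} and Lemma \ref{dyadic}(a), the above form on $X_\lambda\times\cH'$ has Hilbert-Schmidt norm at most a constant times
$$\sum_\mu\lambda\,\mu^{1-r}(\lambda\mu)^{1/2}\nu^{-\tau}a_\nu\lesssim\lambda^{1-\sigma}b_\lambda,\qquad b_\lambda:=\sum_{\mu\ge\lambda}(\lambda/\mu)^{\sigma+1/2}a_\mu .$$
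Since $\sigma\ge0$, we have $(b_\lambda)\in\ell^2$.

By the Riesz representation theorem there is a $v_\lambda\in X_\lambda\otimes\cH$ of norm $O(\lambda^{1-\sigma}b_\lambda)$ with
$$\int F_\lambda v=\int v_\lambda v+\int y_\lambda Lv\quad\text{for all }v\in X_\lambda,\qquad y_\lambda:=\lambda^{-2}Lv_\lambda .$$
In $L^2(\R^4;\cH)$ we have $y_\lambda=O(\lambda^{-\sigma}b_\lambda)$. Let $\tilde\Delta_\lambda$ be a slightly wider radial dyadic cutoff, with $\tilde\Delta_\lambda\Delta_\lambda=\Delta_\lambda$ and range in $X_\lambda$. Then $F_\lambda=\tilde\Delta_\lambda(v_\lambda+Ly_\lambda)$. For $w_\lambda=\tilde\Delta_\lambda y_\lambda$ we get
$$F_\lambda-L^\ep w_\lambda=\tilde\Delta_\lambda v_\lambda+[\tilde\Delta_\lambda,L]y_\lambda+(L-L^\ep)w_\lambda .$$
The right hand side is $O(\lambda^{1-\sigma}b_\lambda)$ in $L^2(\R^4;\cH)$, by Lemma \ref{dyadic}(a) and because $A\in C^{1,1}$. The left hand side has frequencies $\ang{\txi}\approx\lambda$. Hence $w=\sum_\lambda w_\lambda$ has the stated properties.
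\end{proof}

We return to $M$. In the next theorem, $Y$ is a manifold of parameters, possibly a point. For $u\in\mathcal D'(M\times Y;H)$ we denote by $u_h\in\mathcal D'(M)$ its pairing with an $H'$-valued function $h$ on $Y$.

\begin{Theorem}\label{propagation}
Let $0\le r\le1$ and $s\le r+\tau-2$. Suppose that $h\mapsto(u_h,Lu_h)$ is continuous from $L^2_{comp}(Y;H')$ to $H^r_{loc}(M)\times H^{r-1}_{loc}(M)$. Then, within the open set $\{\txi\ne0\}\setminus WF^{s-1}(Lu)$, the set $WF^s(u)$ lies in $\{\txi\text{ null}\}$ and is invariant under the null bicharacteristic flow in $(\tx,\txi)$, the variables in $T^*Y$ being fixed.
\end{Theorem}

\begin{proof}
The statement is local, and the hypothesis is stable under multiplication by smooth cutoffs. So we work on $\R^4\times\R^k$, with $L$ as in Section \ref{local} and $u$ compactly supported. Then $u\in H^{s_0}(\R^{4+k};H)$ for some $s_0\le\min(s,0)$. Put $s_j=\min(s_0+j/2,s)$ and fix $J$ with $s_J=s$.

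Let $\gamma$ be a compact bicharacteristic segment in the given open set that has a point outside $WF^s(u)$. We must show that $\gamma$ misses $WF^s(u)$. The Hamilton field is Lipschitz. So within that open set we can choose compact neighbourhoods $\Gamma_0,\dots,\Gamma_J$ of $\gamma$ in the cosphere bundle with two properties: $\Gamma_{j+1}$ lies in the interior of $\Gamma_j$, and each $\Gamma_j$ is a union of flow segments which all have a point outside $WF^s(u)$.

Now choose $\ep$ much smaller than the distances from $\Gamma_{j+1}$ to the complement of $\Gamma_j$. Apply Lemma \ref{correction} with $\cH=L^2(\R^k;H)$ and put $v=u+w\in H^{s_0}$. An element of $H^\sigma(\R^4;\cH)$ is microlocally in $H^\sigma(\R^{4+k};H)$ wherever $\txi\ne0$, and likewise for $\sigma-1$. Hence on $\Gamma_0$ we have $WF^s(v)=WF^s(u)$ and $L^\ep v\in H^{s-1}$.

Let $\vartheta(\txi,\teta)$ be a classical symbol of order zero, supported in $|\teta|\le2C_2|\txi|$ and equal to $1$ at large frequencies with $|\teta|\le C_2|\txi|$. For large $C_2$, the Fourier support of $L^\ep(1-\vartheta(D))v$ shows that it is smooth on $\Gamma_0$. Write
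$$L^\ep\vartheta(D)=Q+Q',\qquad Q=L^\#\vartheta(D).$$
The operator $Q$ satisfies the hypotheses of Lemma \ref{smooth}. Since $(S_{\ep\mu}-S_{\mu^{3/4}})A=O(\mu^{-3/2})$, the symbol of $Q'$ lies in $S^{1/2}_{1,1}$. For large $\mu$, its dyadic piece at frequency $\mu$ shifts frequencies by at most $2\ep\mu$. Hence $Q':H^{s'}\to H^{s'-1/2}$ for every real $s'$.

Assume that $v\in H^{s_j}$ on $\Gamma_j$, and take a point of $\Gamma_{j+1}$. We can split $v$ into a term in $H^{s_j}$, a term vanishing near the base point, and a term whose Fourier support avoids a cone of aperture $\gg\ep$ around the given direction. The operator $Q'$ maps the first term into $H^{s_j-1/2}$. The images of the other two are smooth at the given point, by pseudolocality and by the bound on the frequency shift. Therefore $Qv\in H^{s_{j+1}-1}$ on $\Gamma_{j+1}$, and Lemma \ref{smooth} gives $v\in H^{s_{j+1}}$ there. After $J$ steps we have $v\in H^s$ on $\gamma$.

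At a point where $\txi$ is not null we argue in the same way, with nested neighbourhoods of that point and the elliptic part of Lemma \ref{smooth}.
\end{proof}

\subsection{The Microlocal Spectrum Condition}

We use the deformation of \cite{fnw}.

\begin{Lemma}\label{deform}
There is a metric $g'$ satisfying \eqref{reg}, for which the level sets of $t$ are spacelike Cauchy hypersurfaces, such that $g'=g$ for $t\ge0$ and $g'=g_0:=dt^2-h_0$ for $t\le-1$. Here $h_0$ is a smooth complete Riemannian metric on $\Sigma$.
\end{Lemma}

\begin{proof}
Since $\partial_t$ is $g$-timelike, we can choose a complete $h_0$ so large that every $g_0$-causal vector over $[-1,0]\times\Sigma$ is $g$-causal. Put $g'=\chi(t)g+(1-\chi(t))g_0$, where $\chi$ increases smoothly from $0$ to $1$ on $[-1,0]$. This form is positive on $\partial_t$ and negative definite on $T\Sigma$, so it is Lorentzian. A $g'$-causal curve is $g$-causal in $t\ge-1$ and $g_0$-causal in $t\le-1$. If it is inextendible, $t$ therefore ranges over all of $\R$ along it.
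\end{proof}

\begin{Theorem}\label{causal}
$WF'^s(K_G)=C$ for $-\frac12\le s\le\tau-1$.
\end{Theorem}

\begin{proof}
Theorem \ref{propagation} applies to the kernel $K^+$ of $G^+$, with $Y=M$, $H=\mathbb C$ and $r=1$. The distribution $LK^+$ is the kernel of the identity, whose wavefront set is the conormal bundle of the diagonal. Take a point of $WF^s(K^+)$ outside this bundle with $\txi\ne0$. Then $\txi$ is null. Its bicharacteristic reaches the region $t<t'$, where $K^+$ vanishes. So it must meet the conormal bundle on the way, which means that $(\tx,\txi,\ty,-\teta)\in C$. The same holds for $G^-$.

As $LK_G=0$, the covector $\txi$ is also null at the points of $WF^s(K_G)$ that lie in the conormal bundle. Thus all points of $WF'^s(K_G)$ with $\txi\ne0$ lie in $C$. By the antisymmetry of $K_G$, so do those with $\teta\ne0$.

For smooth metrics we have $C\subset WF'^{-1/2}(K_G)$, see \cite{js,causal}. For $g'$ this inclusion therefore holds where $t,t'<-1$. It spreads to $M\times M$ by Theorem \ref{propagation}, used in each variable. The propagators of $g$ and $g'$ agree where $t,t'>0$, and a second propagation gives the inclusion for $g$.
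\end{proof}

We can now prove the existence theorem.

\begin{Theorem}\label{main}
Every globally hyperbolic spacetime satisfying \eqref{reg} carries a pure quasifree state with
$$WF^{\tau-3/2}(\Phi)\subset N_+\qquad\text{and}\qquad WF'^s(\omega^{(2)})=C^+\quad\text{for }-\tfrac12\le s\le\tau-1 .$$
In particular this state is admissible and adiabatic of order $\tau-\frac52$.
\end{Theorem}

\begin{proof}
Take $d\mathfrak m=dt\,d{\rm vol}_{h_0}$, $H=L^2(\Sigma,h_0)$ and $\Lambda=(m^2-\Delta_{h_0})^{1/2}$. For $0\le r\le1$ put
$$\Phi_r^0f=2^{-1/2}\Lambda^{-r}\int e^{it\Lambda}f(t)\,dt .$$
This is an $H$-valued solution for $g_0$. It is continuous on $H^{-r}_{comp}$, because its adjoint maps $H$ to $H^r_{loc}$. Since $\Lambda>0$, we have $WF(\Phi_r^0)\subset N_+$. For $r=\frac12$ it defines the ground state of $g_0$, which is pure.

Let $T'$ be a time-slice map \eqref{T} for $g'$ and the slab $-3<t<-2$. Let $T$ be one for $g$ and the slab $1<t<2$. Put
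$$\Phi'_r=\Phi_r^0T',\qquad\Phi_r=\Phi_r'T .$$
These maps are continuous on $H^{-r}_{comp}$ and vanish on the kernels of the causal propagators of $g'$ and $g$, respectively. Moreover $\Phi'_r=\Phi_r^0$ in $t<-1$ and $\Phi_r=\Phi_r'$ in $t>0$. The maps $T$ and $T'$ induce symplectic isomorphisms between the three phase spaces. Hence $\Phi=\Phi_{1/2}$ defines a pure quasifree state for $g$.

Every null bicharacteristic meets every level set of $t$. Applying Theorem \ref{propagation} with $Y$ a point, first for $g'$ and then for $g$, we obtain
\begin{equation}\label{Phir}
WF^{r+\tau-2}(\Phi_r)\subset N_+ .
\end{equation}
For $r=\frac12$ this is the first assertion.

Next, $\omega^{(2)}(f,f')=\ang{\Phi_1f,\Phi_0\bar f'}$, and $\Phi_0$ is continuous on $L^2_{comp}$. After a cutoff in $\ty$, the kernel $\omega^{(2)}$ is therefore the image of $\Phi_1$ under a bounded operator $H\to L^2(M)$. By \eqref{Phir} with $r=1$, every point of $WF^s(\omega^{(2)})$, $s\le\tau-1$, has $\txi\in N_+\cup\{0\}$. The transpose of $\omega^{(2)}$ is its complex conjugate, so also $\teta\in N_-\cup\{0\}$.

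It follows that $WF^s(\omega^{(2)})$ is disjoint from $WF^s(\overline{\omega^{(2)}})=-WF^s(\omega^{(2)})$. Since $\omega^{(2)}-\overline{\omega^{(2)}}=iK_G$, the union of these two sets is $WF^s(K_G)$. Theorem \ref{causal} now gives the result.
\end{proof}

\begin{rem}\label{holder}
A metric of class $C^\tau$ or $C_*^\tau$, $\tau>2$, satisfies \eqref{reg} with every exponent in $[2,\tau)$. The construction does not depend on the exponent, so the state is again adiabatic of order $\tau-\frac52$.
\end{rem}

\subsection{Local Quasi-equivalence and Particle Creation}

We use the criterion of Araki and Yamagami \cite{ay82}. Two quasifree states of a Weyl algebra have quasi-equivalent GNS representations if and only if
\begin{enumerate}
\item[(i)] the seminorms $\mathsf n_j(f)=(\|\Phi_jf\|^2+\|\Phi_j\bar f\|^2)^{1/2}$, $j=1,2$, are equivalent, and
\item[(ii)] $|\Phi_1|-|\Phi_2|$ is Hilbert-Schmidt on the common completion.
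\end{enumerate}
Here $|X|=(X^*X)^{1/2}$ refers to any conjugation invariant scalar product that induces the common topology. We also use the following inequalities for bounded operators, from \cite{ay81} and \cite{ps} respectively:
\begin{equation}\label{ineq}
\big\||X|-|X'|\big\|_{HS}\le\sqrt2\,\|X-X'\|_{HS},\qquad\big\||X|-|X'|\big\|_{HS}^2\le\|X^*X-X'^*X'\|_{\rm trace}.
\end{equation}

\begin{Theorem}\label{qe}
Let $g$ satisfy \eqref{reg}.

{\rm(a)} The GNS representations of any two admissible states are quasi-equivalent on $\mathcal A(O)$ for every relatively compact open $O\subset M$. If $\Sigma$ is compact, they are quasi-equivalent on $\mathcal A$.

{\rm(b)} Let $\frac12\le s\le\tau-\frac32$. If a quasifree state satisfies $WF^s(\Phi)\subset N_+$ in one slab, it does so in $M$. In particular, a state that is Hadamard in a slab where $g$ is smooth is admissible.
\end{Theorem}

\begin{proof}
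Choose a properly supported pseudodifferential operator $\Pi$ of order zero that is microlocally $1$ near $N_+$ and $0$ near $N_-$. Its complex conjugate $\bar\Pi$ vanishes microlocally near $N_+$. For an admissible state, $(1-\Pi)\Phi$ and $\bar\Pi\Phi$ lie in $H^{1/2}_{loc}(M;H)$. For compact $K$ they are therefore Hilbert-Schmidt operators on the space $H_K^{-1/2}$ of elements of $H^{-1/2}$ supported in $K$. By \eqref{ccr},
\begin{equation}\label{split}
\ang{(\Pi\Phi)f,(\Pi\Phi)f'}=i\,\Xi\big(\Pi^{\mathsf t}f,\overline{\Pi^{\mathsf t}f'}\big)+\ang{(\bar\Pi\Phi)\bar f',(\bar\Pi\Phi)\bar f}.
\end{equation}
On $H_K^{-1/2}$ the first form on the right is bounded and independent of the state, and the second is of trace class. In particular $\Phi$ is continuous on $H^{-1/2}_{comp}$.

In the situation of (b) this argument applies within the slab. Since $\Phi=\Phi T$, the continuity extends to $M$. Theorem \ref{propagation} with $r=\frac12$ now proves (b).

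For (a), fix a time-slice map $T$. It maps $L^2_{comp}(O)$ into $H_K^{-1/2}$ for some compact $K$. For $f'$ supported in a fixed compact set, \eqref{ccr} gives $|\Xi(f',f)|\lesssim\|f'\|_{H^{-1/2}}\mathsf n_j(f)$. So $\mathsf n_j(f)$ controls the local $H^{1/2}$ norms of $Gf$, and hence
$$\|Tf\|_{H^{-1/2}}\lesssim\mathsf n_j(f)=\mathsf n_j(Tf)\lesssim\|Tf\|_{H^{-1/2}} .$$
This proves (i) and identifies the completion with a closed subspace $\mathcal K$ of $H_K^{-1/2}$.

Restrict all operators to $\mathcal K$. By the first inequality in \eqref{ineq}, $|\Phi_j|-|\Pi\Phi_j|$ is Hilbert-Schmidt. By \eqref{split} and the second inequality, so is $|\Pi\Phi_1|-|\Pi\Phi_2|$. This proves (ii). Thus the restrictions of the two states to any $\mathcal A(O)$ have quasi-equivalent GNS representations.

Finally let $(\pi_j,\Omega_j)$ be the GNS representations of $\mathcal A$ with their cyclic vectors. Apply the last statement to relatively compact sets $O'\supset O$. It shows that the vectors in $\pi_1(\mathcal A(O'))\Omega_1$ define $\pi_2$-normal functionals on $\mathcal A(O)$. As $O'$ grows these vectors become dense, and the normal functionals are norm closed. So every $\pi_1$-normal state of $\mathcal A(O)$ is $\pi_2$-normal, and conversely by symmetry. If $\Sigma$ is compact, then $\mathcal A=\mathcal A(O)$ for a slab $O$.
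\end{proof}

For smooth metrics the existence of the scattering matrix goes back to Wald \cite{wald}. For closed universes we obtain it in regularity $C^{1,1}$.

\begin{Corollary}\label{particles}
Let $\Sigma$ be compact, and let $g$ satisfy \eqref{reg} and be smooth and ultrastatic for $t\le-1$ and for $t\ge1$. Then the ground states $\omega_{in}$ and $\omega_{out}$ of these two regions have unitarily equivalent GNS representations. If $n_j$ is the expected number of outgoing particles in the $j$-th mode, of frequency $\lambda_j$, in the state $\omega_{in}$, then
$$\sum_j\lambda_j^{2\tau-4}n_j<\infty .$$
Thus the expected particle number is finite, and so is the expected energy if $\tau\ge\frac52$.
\end{Corollary}

\begin{proof}
Both states are pure, so the first claim follows from Theorem \ref{qe}. For $t>1$ expand in real orthonormal eigenfunctions $\phi_j$:
$$\Phi_{in}(t,x)=\sum_j(2\lambda_j)^{-1/2}\big(\alpha_je^{i\lambda_jt}+\beta_je^{-i\lambda_jt}\big)\phi_j(x),\qquad\alpha_j,\beta_j\in H .$$
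Then $n_j=\|\beta_j\|^2$. The two series have their wavefront sets in $N_+$ and $N_-$, respectively. By Theorem \ref{qe}(b), the second one lies in $H_{loc}^{\tau-3/2}$. This is equivalent to the convergence of the sum.
\end{proof}

\subsection{Optimality}\label{opt}

Let $M=\R\times(\R/2\pi\mathbb Z)^3$ and $g=a(t)^2(dt^2-dx^2)$, where $\frac12\le a\le\frac32$ and $a=1$ for $|t|\ge1$. For $k\in\mathbb Z^3$ put $\lambda_k=(|k|^2+m^2)^{1/2}$. Let $u_k$ solve
\begin{equation}\label{mode}
(a^2u_k')'+(a^2|k|^2+m^2a^4)u_k=0,\qquad u_k=e^{i\lambda_kt}\ \text{ for }t\le-1 .
\end{equation}
For $t\ge1$ we have $u_k=\alpha_ke^{i\lambda_kt}+\beta_ke^{-i\lambda_kt}$, and the particle numbers are $n_k=|\beta_k|^2$.

\begin{Theorem}\label{sharp}
For every $\tau\ge2$ there is such a function $a\in C_*^\tau$ with
$$\sum_k\lambda_k^{2\tau-4}n_k=\infty\qquad\text{and}\qquad WF'^{\tau-1}(K_G)\not\subset C .$$
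No state on this spacetime satisfies $WF'^{\tau-1}(\omega^{(2)})\subset C^+$.
\end{Theorem}

\begin{proof}
First let $a$ be smooth. Then $v=au_k$ solves $v''+(\lambda_k^2+q)v=0$ with $q=m^2(a^2-1)-a''/a$. Variation of constants, with $v=\alpha e^{i\lambda_kt}+\beta e^{-i\lambda_kt}$, gives
$$\alpha'=\frac{iq}{2\lambda_k}(\alpha+\beta e^{-2i\lambda_kt}),\qquad\beta'=-\frac{iq}{2\lambda_k}(\alpha e^{2i\lambda_kt}+\beta).$$
The propagator of this system is $1+O(\lambda_k^{-1})$. By Corollary \ref{particles}, $\beta_k$ decreases rapidly in $k$.

Fix $0\le\chi\in C_0^\infty(-1,1)$ with integral $1$, and replace $a$ by $a+\ell^{-\tau}\chi(t)\cos2\ell t$ for a large integer $\ell$. This changes $q$ by $4\ell^{2-\tau}\chi a^{-1}\cos2\ell t+O(\ell^{1-\tau})$. For $|\lambda_k-\ell|\le\frac12$, Duhamel's formula shows that the new coefficient is
$$\beta_k=-i\ell^{1-\tau}\int\chi a^{-1}e^{2i(\lambda_k-\ell)t}dt+O(\ell^{-\tau}).$$
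The real part of the integral is at least $\frac23\cos1>\frac13$. So $|\beta_k|>\frac13\ell^{1-\tau}$ for large $\ell$. By counting lattice points in balls, infinitely many integers $\ell$ have at least $\ell^2$ such $k$.

Start from $a=1$ and repeat this step with such integers $\ell_1\ll\ell_2\ll\dots$. Writing \eqref{mode} as a system for $(u_k,a^2u_k')$ shows that each $\beta_k$ is continuous in $a$ for the supremum norm. So if the $\ell_j$ grow fast enough, all the lower bounds persist for
$$a=1+\chi(t)\sum_j\ell_j^{-\tau}\cos2\ell_jt\in C_*^\tau .$$
Each $\ell_j$ then contributes at least a fixed positive amount to $\sum_k\lambda_k^{2\tau-4}|\beta_k|^2$, and the sum diverges.

For $t>1$ and $t'<-1$ we have
$$K_G=(2\pi)^{-3}\sum_k\lambda_k^{-1}e^{ik\cdot(x-y)}\,{\rm Im}\big(u_k(t)e^{-i\lambda_kt'}\big).$$
This is a sum of four series, whose wavefront sets are separated by the signs of $(\xi_0,\eta_0)$. The series with terms $\lambda_k^{-1}\beta_ke^{-i\lambda_k(t+t')}e^{ik\cdot(x-y)}$ is not in $H^{\tau-1}_{loc}$. Hence $WF^{\tau-1}(K_G)$ contains a point with $\xi_0\eta_0>0$, which does not correspond to a point of $C$. The last assertion follows from \eqref{ccr}.
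\end{proof}

\begin{rem}
Theorem \ref{sharp} shows that the order in Remark \ref{holder} is optimal. Applied with exponents slightly above $\tau$, it shows the same for the bound $s\le\tau-1$ in Theorems \ref{causal} and \ref{main}. For $\tau=\frac52$ it gives infinite energy.

For $\tau=2$ the metric lies in $C^{1,\alpha}$ for all $\alpha<1$, and $\sum n_k=\infty$. By Shale's theorem {\rm\cite{shale}}, $\omega_{in}$ and $\omega_{out}$ are then inequivalent on $\mathcal A$. But $\mathcal A$ is the algebra of any slab, and slabs are relatively compact. Hence no local quasi-equivalence class on this spacetime agrees with the Hadamard class in both flat regions.
\end{rem}

\section{Appendix}

\subsection{Propagation for the Smoothed Operator}

The following is H\"ormander's commutator argument in the form used by Taylor \cite[Section 3.11]{tools}. We include it because we need it for $H$-valued functions.

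\begin{Lemma}\label{smooth}
Let $Q$ have symbol $q_2+q_1$ on $\R^n$, where $q_2$ is real, $q_2,\nabla_zq_2\in S^2_{1,3/4}$ and $q_1\in S^1_{1,3/4}$. Suppose that, as $\nu\to\infty$, $\nu^{-2}q_2(z,\nu\zeta)$ converges in $C^1_{loc}(\{\zeta\ne0\})$ to a function $p\in C^{1,1}_{loc}$. Let $v\in H^{s_0}(\R^n;H)$ for some $s_0$. Then $WF^s(v)\setminus WF^{s-1}(Qv)\subset\{p=0\}$.

Let $\gamma$ be a compact integral curve of $H_p$ that misses $WF^{s-1}(Qv)$, and suppose that $H_pt\ne0$ on $\gamma$ for a coordinate function $t$. If one point of $\gamma$ lies outside $WF^s(v)$, then all of them do.
\end{Lemma}

\begin{proof}
The first claim follows from a microlocal parametrix. For the second we may assume, by induction on $s$, that $v\in H^{s-1/8}$ on $\gamma$. After subdividing $\gamma$ and changing the signs of $t$ and $Q$ if necessary, $H_pt>0$ and $\gamma$ is a graph $y=y(t)$, $0\le t\le t_1$, in coordinates $(t,y)$ on the cosphere bundle, with $v\in H^s$ at its initial point.

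Let $\delta$ be small, and let $\tilde y$ be smooth and $\delta^2$-close to $y(t)$ in $C^1[-\delta,t_1+\delta]$. Put
$$\psi=\delta^2e^{-C_3t}(t_1+\delta-t)-|y-\tilde y(t)|^2,$$
where $C_3$ is twice the Lipschitz constant of $H_p/H_pt$. Then $\psi>0$ on $\gamma$. On the set $\{\psi\ge0,\ t\ge-\delta\}$ we have
$$H_p\psi/H_pt\le-\delta^2e^{-C_3t}+O(\delta^3)<0 .$$

Let $\chi(t)$ increase from $0$ to $1$ on $[-\delta,0]$. For large $|\zeta|$ and $0<\epsilon\le1$ put
$$b=|\zeta|^{s-1/2}\ang{\epsilon\zeta}^{-1}\chi(t)e^{-F/\psi}1_{\{\psi>0\}},\qquad B=b(z,D).$$
Given $C_4$, we can choose the constant $F$ so large that $e^2-bH_{q_2}b\ge C_4\ang{\zeta}b^2$ for large $|\zeta|$, uniformly in $\epsilon$. Here $e\in S^s_{1,0}$ is supported near the initial point of $\gamma$.

The symbol of $[B,Q]$ is $iH_{q_2}b$ modulo $S^{s+1/4}_{1,3/4}$. The sharp G{\aa}rding inequality and the a priori regularity of $v$ therefore give
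$$-{\rm Im}\ang{[B,Q]v,Bv}\ge C_4\|Bv\|_{H^{1/2}}^2-O(1).$$
Since $Q-Q^*$ has order one, the left hand side is at most $C_5\|Bv\|^2_{H^{1/2}}+O(\|Bv\|_{H^{1/2}})$, with $C_5$ independent of $F$. Taking $C_4>C_5$ and letting $\epsilon\to0$, we get $v\in H^s$ on $\gamma$.

All the estimates used are quadratic estimates for scalar operators. They hold for $H$-valued functions by summation over an orthonormal basis.
\end{proof}

\end{document}
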